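# An all-order formula for the abelian terms of σ_tot(e⁺e⁻ → hadrons) and for the quenched QED β function

Claude

*Autonomous unpublished manuscript*

The terms $C_F^n\alpha_s^n$ of the ratio $R(s)$, which also form the β function of quenched QED, are considered at arbitrary order. The fermion loop in the field of six or more point-like chiral sources is evaluated in closed form. This leads to an exact equation that expresses the $L$-loop coefficient through lower orders and an $(L-3)$-loop propagator integral with an explicit rational integrand. Existing calculations, including the recent six-loop one, require $L-1$ loops. The equation proves that the three- and four-loop coefficients must be rational, and that only $\zeta(3)$ and $\zeta(5)$ can occur through six loops. The new "light-by-light" color structure of $R(s)$ at $O(\alpha_s^5)$ is reduced to a convergent three-loop integral, and its sign and transcendental content are determined. The abelian part of the singlet axial anomalous dimension is obtained to seven loops.

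## I. Introduction

The total cross section of electron-positron annihilation into hadrons is one of the most accurately calculated quantities in QCD. Its $O(\alpha_s^3)$ correction was found by Surguladze and Samuel (1991) and by Gorishny, Kataev and Larin (1991). The calculation is reviewed by Surguladze and Samuel (1996). The $O(\alpha_s^4)$ correction is due to Baikov, Chetyrkin and Kühn (2008, 2010) and Baikov *et al.* (2012).

The abelian diagrams with a single fermion loop are known to one further order. They contribute

$$R(s)=3\sum_fQ_f^2\Big[r\Big(\frac{C_F\alpha_s}{4\pi}\Big)+\text{other color structures}\Big],\tag{1.1}$$

and enter $R_\tau$ in the same way. In QED, with $a=\alpha/4\pi$, they give the function $F_1=\frac43a\,r(a)$ of Johnson, Willey and Baker (1967):

$$\begin{aligned}F_1={}&\tfrac43a+4a^2-2a^3-46a^4+\Big(\tfrac{4157}{6}+128\zeta(3)\Big)a^5\\&+\Big(-\tfrac{39239}{6}+5888\zeta(3)-12800\zeta(5)\Big)a^6+\dots\end{aligned}\tag{1.2}$$

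The three-loop term is due to Rosner (1967) and the four-loop term to Gorishny, Kataev, Larin and Surguladze (1991). For the five-loop term see Baikov, Chetyrkin and Kühn (2010). The six-loop term was obtained recently by Li, Luo, Yang and Zhu (2026).

From four loops on, these calculations rest on infrared rearrangement (Vladimirov, 1980; Chetyrkin and Smirnov, 1984). It reduces an $L$-loop counterterm to massless propagator integrals, or p-integrals, with $L-1$ loops. Such integrals contain $\zeta(2L-3)$, whereas eq. (1.2) contains nothing beyond $\zeta(2L-7)$. Surguladze and Samuel (1996) point out the resulting rationality through four loops. It was studied by Broadhurst, Delbourgo and Kreimer (1996) and by Broadhurst (1999), and was widely expected to persist until $\zeta(3)$ appeared at five loops.

In this paper we show that two more integrations can be removed at every order. Our main result is

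$$\frac{dr}{da}-\frac{9}{r}=-6+48\sum_{n\ge2}\frac{(-1)^nP_n}{(n-1)!}\,a^{n-1},\qquad r(0)=1,\tag{1.3}$$

where $P_n$ is an explicitly defined coordinate-space p-integral with $n-2$ loops. The coefficient of $a^n$ in $r$ has $L=n+1$ loops, so only $L-3$ integrations remain. We do not evaluate the seven-loop coefficient or the complete $O(\alpha_s^5)$ correction.

We use several known ideas. The expansion about the self-dual sector is that of Chalmers and Siegel (1996). Insertions of the chiral Lagrangian lower the loop order in $\mathcal N=4$ Yang-Mills theory (Eden *et al.*, 2012). Our formula for the fermion loop is an abelian analog of the twistor Feynman rules (Cachazo, Svrček and Witten, 2004; Boels, Mason and Skinner, 2007; Chicherin *et al.*, 2015), although we prove it directly in space-time. Local couplings were developed by Jack and Osborn (1990), and Dunne, Gies and Schubert (2002) studied the two-loop β function in a self-dual field. The anomaly enters eq. (1.3) much as it enters the exact supersymmetric β function (Shifman and Vainshtein, 1986).

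Section II introduces the notation and the known results we rely on. In section III we evaluate the fermion loop, and in section IV we derive eq. (1.3). Section V contains the applications and checks.

## II. Calculational methods

### A. Notation and general relations

We work in Euclidean space with one massless Dirac fermion. The covariant derivative is $D=\partial-\mathcal A$, with $\mathcal A=-iA$ and $\mathcal F=d\mathcal A=-iF$. We write $F^2=F_{\mu\nu}F_{\mu\nu}$.

A point is described by two spinors,

$$x^{\alpha1}=u^\alpha=(x_1+ix_2,\;x_3+ix_4),\qquad x^{\alpha2}=v^\alpha=(-x_3+ix_4,\;x_1-ix_2).\tag{2.1}$$

We put $\langle\lambda\mu\rangle=\lambda^1\mu^2-\lambda^2\mu^1\equiv\lambda_\alpha\mu^\alpha$, so that $x^2=\langle uv\rangle$. Further, $\partial_{\alpha\dot\alpha}=\partial/\partial x^{\alpha\dot\alpha}$ and $\epsilon^{12}=1$. For points $i,j,k$ we define $u_{ij}=u_i-u_j$, $v_{ij}=v_i-v_j$ and

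$$X_{ij}=\langle u_{ij}v_{ij}\rangle=(x_i-x_j)^2,\qquad \Delta_{ijk}=\langle u_{ij}u_{jk}\rangle .\tag{2.2}$$

Besides perturbative renormalization and the operator product expansion, or OPE (Zimmermann, 1973; Collins, 1984), we use four published results.

1. The anomaly of the axial current $J^5_\mu$ is given exactly by the two-photon triangle diagram (Adler and Bardeen, 1969).
2. In lowest order the singlet axial current, and with it $F\tilde F$, has the anomalous dimension $\gamma_s=d\ln J^5/d\ln\mu^2=-12a^2$. In QCD this reads $-6C_Fn_f(\alpha_s/4\pi)^2$ (Larin, 1993).
3. Let $C(a)=1+O(a)$ be the Bjorken coefficient of $J^5_\mu$ in the OPE of two vector currents. In the quenched theory $C(a)r(a)=1$ to all orders (Crewther, 1972; Adler *et al.*, 1972; Braun, Korchemsky and Müller, 2003).
4. In the G scheme, the poles and finite parts of momentum-space p-integrals are rational at one loop. At two loops they are rational combinations of $1,\zeta(3)$, and at three loops of $1,\zeta(3),\zeta(4),\zeta(5)$ (Chetyrkin and Tkachov, 1981). The constant $\zeta(4)$ cancels in every finite combination with rational coefficients (Baikov and Chetyrkin, 2010).

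### B. The photon propagator via point sources

For a spinor $\kappa$, let $\Sigma_\kappa=\langle\kappa\,du\rangle\wedge\langle\kappa\,dv\rangle$. We choose the orientation in which these two-forms are self-dual. They obey $\Sigma_\kappa\cdot\Sigma_{\kappa'}=8\langle\kappa\kappa'\rangle^2$. A *source* at the origin is the field

$$\mathcal A_\kappa=\frac{x_\mu(\Sigma_\kappa)_{\mu\nu}dx_\nu}{x^4}=\frac{\langle\kappa u\rangle\langle\kappa\,dv\rangle-\langle\kappa v\rangle\langle\kappa\,du\rangle}{x^4}.\tag{2.3}$$

Its components are $\mathcal A_{\alpha\dot\alpha}=\kappa_\alpha\kappa^\gamma\partial_{\gamma\dot\alpha}x^{-2}$. Hence

$$\epsilon^{\dot\alpha\dot\beta}\partial_{\beta\dot\beta}\mathcal A_{\alpha\dot\alpha}=-\pi^2\kappa_\alpha\kappa_\beta\,\delta^4(x),\tag{2.4}$$

so the field strength is anti-self-dual away from the source.

Define the contraction of two sources by $\mathcal C\big[\langle\kappa\lambda\rangle^2\langle\kappa'\lambda'\rangle^2\big]=\langle\lambda\lambda'\rangle^2$. This is eight times the sum over an orthonormal basis $\Sigma^b$ of self-dual tensors. The Fourier transform of $\sum_b\int d^4z\,\mathcal A^b_\mu(x-z)\mathcal A^b_\nu(y-z)$ is $\pi^4(\delta_{\mu\nu}k^2-k_\mu k_\nu)/k^4$. The Landau gauge propagator is therefore

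$$\langle\mathcal A(x)\mathcal A(y)\rangle=-2\int\frac{d^4z}{\pi^2}\,a\;\mathcal C\big[\mathcal A_\kappa(x-z)\mathcal A_{\kappa'}(y-z)\big].\tag{2.5}$$

We now let $a$ depend on $z$. Introduce a self-dual field $B$ with Lagrangian $iB\cdot F+8\pi^2a(z)B^2$. At $a=0$ an insertion of $B$ creates a source, and the term $aB^2$ then produces eq. (2.5). Eliminating $B$ instead gives

$$\mathcal L=\theta(z)\,(F^2+F\tilde F),\qquad \theta=\frac1{64\pi^2a}.\tag{2.6}$$

Each photon line has thus become a pair of sources at one point.

## III. The fermion loop in the field of point sources

Let $\Gamma_m$ be the part of the logarithm of the Dirac determinant that is linear in each of $m$ sources at distinct points. For even $m\ge6$ its Feynman integrals converge absolutely by power counting. Throughout this section we drop terms of second or higher order in any one source.

### A. The open fermion line

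We first construct the Green function of the Weyl operator, $D_{\alpha\dot\alpha}S^{\alpha\dot\beta}(x,y)=\delta_{\dot\alpha}^{\dot\beta}\delta^4(x-y)$. For a source $l$ define

$$\varphi_l(x,\lambda)=\frac{\langle\kappa_l\lambda\rangle\langle\kappa_lu_{xl}\rangle}{\langle\lambda u_{xl}\rangle X_{xl}}.\tag{3.1}$$

Differentiation and the Schouten identity give $\lambda^\alpha\partial_{\alpha\dot\alpha}\varphi_l=\lambda^\alpha\mathcal A_{l,\alpha\dot\alpha}$.

Consider a path $x\to j_1\to\dots\to j_k\to y$ through $k\ge0$ distinct sources. Let $\varphi$ be the sum of the $\varphi_l$ over the sources not on the path. To its edges and vertices we assign

$$E_{ij}=\frac{e^{\varphi(i,u_{ij})-\varphi(j,u_{ij})}}{X_{ij}},\qquad V_{ijk}=\frac{\langle\kappa_ju_{jk}\rangle^2}{\Delta_{ijk}}.\tag{3.2}$$

With an arbitrary spinor $\iota$ and $\bar D=\partial_y+\mathcal A(y)$, put

$$K^\alpha=\sum_{\rm paths}u^\alpha_{xj_1}\frac{E_{xj_1}V_{xj_1j_2}E_{j_1j_2}\cdots E_{j_ky}}{\langle u_{j_ky}\,\iota\rangle},\qquad S^{\alpha\dot\alpha}=\frac{\epsilon^{\dot\alpha\dot\beta}}{\pi^2}\,\iota^\beta\bar D_{\beta\dot\beta}K^\alpha .\tag{3.3}$$

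Without sources this gives $(x-y)^{\alpha\dot\alpha}/\pi^2X_{xy}^2$, the free propagator. We show in three steps that it is the Green function in general.

*The field equation.* If $\rho$ is homogeneous of degree zero, then $\rho(u_{xj})/X_{xj}$ is, up to a sign, the residue at $\langle\lambda u_{xj}\rangle=0$ of

$$\frac{\rho(\lambda)\,\langle\lambda\,d\lambda\rangle}{\langle\lambda u_{xj}\rangle\langle\lambda v_{xj}\rangle}.\tag{3.4}$$

The denominator is annihilated by $\lambda^\alpha\partial_{\alpha\dot\alpha}$. As a function of $x$, each term of $K^\alpha$ is therefore a residue of $\lambda^\alpha h(x,\lambda)$, with $\lambda^\alpha D_{\alpha\dot\alpha}h=0$. It follows that $D_{\alpha\dot\alpha}K^\alpha=0$ at generic points.

As a function of $y$, each term is similarly a residue of $\bar h(y,\lambda)/\langle\lambda\iota\rangle$, with $\lambda^\beta\bar D_{\beta\dot\beta}\bar h=0$. Then $\bar D_{\beta\dot\beta}\bar h\propto\lambda_\beta$. Hence $S$ does not depend on $\iota$ and has no poles involving $\iota$.

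*Cancellation of the poles at $\Delta_{ijk}=0$.* These poles are simple. They occur in the segment $i\to j\to k$, and in the edge $i\to k$ with $j$ off the path. On the pole put $\lambda=u_{ik}$, $u_{ij}=t\lambda$ and $u_{jk}=(1-t)\lambda$. With $p=\langle\lambda v_{ij}\rangle$ and $q=\langle\lambda v_{jk}\rangle$ we have

$$X_{ij}=tp,\qquad X_{jk}=(1-t)q,\qquad X_{ik}=p+q .$$

The edge contributes

$$\frac{\varphi_j(i,\lambda)-\varphi_j(k,\lambda)}{X_{ik}}\;\to\;-\frac{\langle\kappa_j\lambda\rangle^2}{\Delta_{ijk}\,pq}.\tag{3.5}$$

In the segment, the factor at $i$ has degree $+1$ in $u_{ij}$, and the factor at $k$ has degree $-1$ in $u_{jk}$. The exponentials of the other sources combine into that of the edge. Relative to the same common factor, the segment contributes

$$\frac{t}{1-t}\cdot\frac{(1-t)^2\langle\kappa_j\lambda\rangle^2}{\Delta_{ijk}\;t(1-t)\,pq}=+\frac{\langle\kappa_j\lambda\rangle^2}{\Delta_{ijk}\,pq}.\tag{3.6}$$

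The poles cancel. Thus $S$ is a polynomial in $x$ divided by $X_{xy}^2\prod_lX_{xl}$. In particular, power estimates made in generic directions hold in all directions.

*Uniqueness.* A term of $S$ containing at least one source is $O(|x-y|^{-2})$ near $y$ and $O(X_{xl}^{-1})$ near a source. These singularities are too weak to produce δ functions in a first-order equation. Moreover, $S=O(|x|^{-2})$ at infinity. By induction on the number of sources, the difference between $S$ and its Feynman expansion solves the free Weyl equation everywhere and decays. It is harmonic, and so it vanishes.

### B. The closed loop

Let $Y_m$ be the sum of $\prod EV$ over all oriented cycles $c$ through at least three of the $m$ sources. Denote by $i^-$ and $i^+$ the predecessor and successor of $i$ in $c$. Collecting the exponentials at each vertex and using the Schouten identity, we obtain

$$Y_m=\sum_{c}\;\prod_{i\in c}\frac{\langle\kappa_iu_{ii^+}\rangle^2}{X_{ii^+}\,\Delta_{i^-ii^+}}\;\prod_{l\notin c}\;\sum_{i\in c}\frac{\langle\kappa_lu_{il}\rangle^2\,\Delta_{i^-ii^+}}{X_{il}\,\Delta_{i^-il}\,\Delta_{lii^+}}.\tag{3.7}$$

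The poles in $\Delta$ cancel in pairs as before. The only unpaired case is the triple pole of a cycle of length three. Each of the other $m-3\ge3$ sources supplies one power of the same $\Delta$, so this pole is absent too. Thus $Y_m$ has only simple poles in the $X_{ij}$.

Let $x$ be the position of the last source, and write $Y_m=\kappa_\alpha\kappa_\beta b^{\alpha\beta}(x)$. We compare the divergence of $b$ with $S(x,y\to x)$ in the field of the other $m-1$ sources.

For paths with $k=0$ or $k=1$, every source off the path gives a factor $O(|x-y|)$. These paths contribute $O(|x-y|^{m-4})$ to $S$ and drop out. The paths with $k\ge2$ close into the cycles through $x$.

In $b^{\alpha\beta}$, such a cycle is a double residue of $\lambda^\alpha\lambda^\beta h(x,\lambda)\bar h(x,\lambda')/\langle\lambda'\lambda\rangle$. Since $\lambda^\beta D_{\beta\dot\beta}h=0$, the divergence $\partial_{\beta\dot\beta}$ acts as $\lambda^\beta\bar D_{\beta\dot\beta}$ on $\bar h$ alone. This reproduces eq. (3.3) with $\iota=\lambda$.

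A cycle that avoids $x$ depends on $x$ through residues (3.4) with $\rho\propto\lambda^\alpha\lambda^\beta$, and these have zero divergence. Therefore

$$S^{\alpha\dot\alpha}(x,x)=\pi^{-2}\epsilon^{\dot\alpha\dot\beta}\partial_{\beta\dot\beta}b^{\alpha\beta}(x).\tag{3.8}$$

The Weyl loop equals $-\int d^4x\,\mathcal A_{m,\alpha\dot\alpha}S^{\alpha\dot\alpha}(x,x)$. We integrate by parts. There are no surface terms, because $b=O(X_{xl}^{-1})$ near the other sources and $b=O(|x|^{-2})$ at infinity. By eq. (2.4) the result is $-Y_m$. A Dirac fermion consists of two such Weyl fermions of opposite charge, so

$$\Gamma_m=-2Y_m,\qquad m=6,8,10,\dots\tag{3.9}$$

## IV. The coefficients of $R(s)$ via $(L-3)$-loop integrals

Let $\ln Z$ be the sum of the diagrams with one fermion loop, taken to second order in a background field. We evaluate its dependence on the ultraviolet cutoff $\Lambda$ in two ways.

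### A. Renormalization with a local coupling

Power counting, gauge invariance and charge conjugation allow only a few counterterms. They are multiples of the fermion equation of motion, of $\partial_\mu a\,J^5_\mu$, of $F^2$ and of $F\tilde F$, with coefficients depending on $a(z)$. The first kind drops out of closed loops. The coefficient of $F^2$ is fixed by constant $a$, where it is proportional to $r(a)$.

The two parity-odd coefficients are fixed by a first-order variation $\delta\theta$ in eq. (2.6). It inserts $-\int\partial_\mu\delta\theta\,K_\mu$, with $K_\mu=2\epsilon_{\mu\nu\rho\sigma}A_\nu\partial_\rho A_\sigma$, into one photon line. Cutting that line leaves the product $T_{\nu\sigma}(k)$ of two vector currents. The divergent part of the insertion is proportional to that of

$$a^2\,\partial_\mu\delta\theta\int\frac{d^4k}{k^4}\,\epsilon_{\mu\nu\rho\sigma}k_\rho T_{\nu\sigma}(k).\tag{4.1}$$

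The OPE of $T$ contains gauge-invariant operators. The only one that gives a divergence here is $J^5_\mu$, with the coefficient $C(a)$. Thus $F\tilde F$ is renormalized only through mixing with $a^2C(a)\,\partial\cdot J^5$. In a closed loop this operator acts only through the anomaly. The results 1–3 of section II.A then give, to all orders,

$$\gamma_s=-12a^2C(a)=-\frac{12a^2}{r(a)}.\tag{4.2}$$

The corresponding term of $-\ln Z$ is $\ln\Lambda^2\int\delta\theta\,\gamma_sF\tilde F$, and $\delta\theta\,\gamma_s=9\,\delta a/(48\pi^2r)$. Together with the usual vacuum polarization,

$$-\ln Z=\frac{\ln\Lambda^2}{48\pi^2}\int d^4z\Big[r(a)F^2+9F\tilde F\int_0^{a(z)}\frac{da'}{r(a')}\Big]+\text{finite}.\tag{4.3}$$

We take $a(z)$ smooth with compact support, and the background anti-self-dual on that support. The $a$-dependent terms are then those of

$$\ln Z=\frac{\ln\Lambda^2}{48\pi^2}\int d^4z\,\Phi(a(z))\,\mathcal F^2+\text{finite},\qquad \Phi(a)=r(a)-9\int_0^a\frac{da'}{r(a')}.\tag{4.4}$$

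### B. The integrand and its short distance behavior

Let the background be created by two sources outside the support of $a$. By eq. (2.5), the term of order $n\ge2$ in the coupling is

$$\ln Z\big|_n=\frac{(-1)^n}{n!}\int\prod_{i=1}^n\frac{a(z_i)\,d^4z_i}{\pi^2}\;W_n,\qquad W_n=-2\,\mathcal C_1\cdots\mathcal C_n\,Y_{2n+2}.\tag{4.5}$$

Here $\mathcal C_i$ contracts two sources placed at $z_i\pm\delta_i/2$. One lets $\delta_i\to0$ and averages over its direction. To justify this prescription, and to treat coinciding $z_i$, we use the OPE.

Let an even number of sources approach one point while at least four others stay away. With a single fermion loop, an operator without fermions arises in only two ways. If no part of the loop shrinks, it is the product of the fields $B$. If the whole loop shrinks, it contains one field strength for each outside source and has dimension at least eight. The remaining gauge-invariant, C-even operators of dimension at most four are

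$$J^5_\mu,\qquad \partial_\mu J^5_\nu,\qquad \bar\psi\gamma_\mu\overleftrightarrow D_\nu\psi .\tag{4.6}$$

The scalars among them vanish in a loop with four or more photon legs, by the equation of motion and the absence of an anomaly.

For a single pair, the contraction is even in $\delta_i$, so $J^5_\mu$ does not appear. Logarithms are absent because $Y_m$ is rational. The limit is therefore finite, and the angular average removes the remaining operators (4.6). At distinct $z_i$, the function $W_n$ is thus the correlator of the renormalized operators $B^2$.

Next take a cluster of $k$ of the points $z_i$, with $2\le k<n$. Let $\xi_i$ be their positions relative to their center of mass. The list (4.6) implies the following property.

**(P)** The expansion in $\xi$ begins with a term of degree $-4(k-1)-1$, which is a vector under rotations of the cluster. The next term, of degree $-4(k-1)$, has no scalar component. Both are symmetric under permutations of the cluster.

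For the full cluster, $k=n$, only two sources remain outside. The scalars $F^2$, $F\tilde F$ and $\partial\cdot J^5$ now contribute, and all are proportional to $\mathcal F^2$. Let $z$ be the center of mass. We define $w_n$ by

$$\Big\langle\,\text{term of degree }-4(n-1)\text{ in }W_n(z+\xi_1,\dots,z+\xi_n)\Big\rangle=w_n(\xi)\,\mathcal F^2(z).\tag{4.7}$$

The average is over simultaneous O(4) transformations of the $\xi_i$, and $\mathcal F^2$ stands for its part bilinear in the two background sources. By eq. (3.7), $w_n$ is a symmetric rational function of the $X_{ij}$, with rational coefficients and poles only at $X_{ij}=0$. It inherits (P).

The renormalized coefficient function is a distribution that equals $w_n$ at distinct points. It obeys the OPE, and hence (P), with its contact terms included. As in the approach of Epstein and Glaser (1973), we can use this to fix it everywhere except where all $n$ points coincide.

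Indeed, consider the difference of two such distributions. Near a generic point of its support it is concentrated at $\xi=0$ for some cluster. By its degree, it contains only $\delta(\xi)$ and first derivatives of $\delta(\xi)$. The former is a scalar of degree $-4(k-1)$, which (P) excludes. The latter have no part symmetric under permutations, because $\sum\xi_i=0$. So the difference is zero, and any regularization that respects (P) may be used.

### C. Evaluation of the logarithmic term

Write $w_n=N/Q$, where $Q=\prod_{i<j}X_{ij}^p$ has a common exponent $p$. We continue $Q$ and the measure to $D=4-2\varepsilon$ dimensions. The polynomial $N$ is evaluated on the four-dimensional projections $\hat z_i$ of the points.

For a proper cluster, the factors of $Q$ not internal to it are symmetric in the $\xi_i$. They have no term linear in $\xi$. The two singular terms therefore come from the two leading Taylor terms of $N$, and keep their symmetry properties. A pole in $\varepsilon$ would be a multiple of $\delta(\xi)$ or $\partial\delta(\xi)$, and both are excluded as above. Passing from smaller clusters to larger ones, we find no subdivergences. The limit obeys (P), so it is the required distribution.

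In eq. (4.5) we have $\prod a(z+\xi_i)=a(z)^n+O(\xi^2)$. Hence only the term (4.7) produces an overall logarithm. To extract it we fix $z_1$ and $z_2$ and integrate over the other points:

$$P_n=P[w_n]\equiv\lim_{\varepsilon\to0}\Big\langle\int\prod_{i=3}^n\frac{d^Dz_i}{\pi^{D/2}}\,\frac{N(\hat z)}{Q(z)}\Big\rangle_{X_{12}=1}.\tag{4.8}$$

The brackets denote the average over the direction of $z_1-z_2$.

Fixing $X_{12}$ instead of $\sum\xi_i^2$ multiplies the integrand by $X_{12}^{O(\varepsilon)}$. This creates no poles. For a cluster that does not contain both $z_1$ and $z_2$, the factor is smooth. For a cluster containing both, it is rotation invariant, so the logarithmically divergent term still has no scalar part. The linearly divergent term still multiplies a function with no term linear in $\xi$. The limit (4.8) therefore exists and does not depend on this choice.

The average over directions is an ordinary tensor reduction. Since the $\hat z_i$ span at most four directions, its denominators are $D+j$ with $j\ge-3$. Thus $P_n$ is the limit of a finite combination of scalar $(n-2)$-loop p-integrals in coordinate space. The coefficients are rational in $D$ and regular at $D=4$.

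The remaining integral is $\int d^4z_2/X_{12}^2=\pi^2\ln\Lambda^2+\dots$, which gives

$$\ln Z\big|_n=\frac{(-1)^nP_n}{\pi^2\,n!}\,\ln\Lambda^2\int d^4z\,a(z)^n\mathcal F^2+\text{finite}.\tag{4.9}$$

Write $r=\sum r_na^n$ and $1/r=\sum c_na^n$. Comparing eqs. (4.4) and (4.9), we obtain

$$r_n=\frac{9\,c_{n-1}}{n}+\frac{48\,(-1)^n}{n!}\,P_n,\qquad n\ge2.\tag{4.10}$$

Together with $r_1=3$, this is eq. (1.3). Equations (3.7), (4.5), (4.7) and (4.8) specify $P_n$ completely, and the construction of its integrand is purely algebraic.

## V. Results

### A. Transcendental structure

The coefficient $c_{n-1}$ is a polynomial in $r_1,\dots,r_{n-1}$. A new constant can therefore enter $r_n$ only through $P_n$.

The number $P_2$ involves no integration. With one or two integration points, the coordinate-space graphs are planar and are dual to momentum-space p-integrals.

With three integration points, the only exception is the graph with all nine lines present. Let $I$ be its integral, with positive indices $\nu_{ij}$. Integration by parts with $(\partial/\partial z_3)\cdot(z_3-z_4)$ gives

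$$\Big(D-2\nu_{34}-\sum_j\nu_{3j}\Big)I=\sum_j\nu_{3j}\,I\Big[\frac{X_{34}-X_{4j}}{X_{3j}}\Big],\qquad j=1,2,5,\tag{5.1}$$

where the square brackets denote a factor in the integrand. The coefficient on the left does not vanish at $D=4$. Each step lowers $\nu_{34}+\sum_j\nu_{4j}$, so one line is eventually removed. The remaining graph, with the line 12 added, is the complete graph on five points less an edge, which is planar.

Result 4 of section II.A now applies, and we find

$$r_2,\,r_3\in\mathbb Q,\qquad r_4\in\mathbb Q+\mathbb Q\,\zeta(3),\qquad r_5\in\mathbb Q+\mathbb Q\,\zeta(3)+\mathbb Q\,\zeta(5).\tag{5.2}$$

This is exactly the pattern of eq. (1.2). At six loops it is a strong test, since the five-loop p-integrals used by Li *et al.* (2026) contain constants of weight nine.

We have not evaluated the $P_n$ directly. For use as tests of an implementation, eqs. (1.2) and (4.10) give

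$$P_2=\tfrac12,\quad P_3=\tfrac{33}{4},\quad P_4=\tfrac{523}{2}+48\zeta(3),\quad P_5=\tfrac{38197}{4}-11472\zeta(3)+24000\zeta(5).\tag{5.3}$$

### B. The "light-by-light" term at $O(\alpha_s^5)$

At $O(\alpha_s^3)$, $R(s)$ contains the three-gluon term proportional to $(\sum Q_f)^2d^{abc}d^{abc}$. Its five-gluon counterpart first appears at six loops:

$$\delta R=\Big(\sum_fQ_f\Big)^2d_F^{abcde}d_F^{abcde}\Big(\frac{\alpha_s}{4\pi}\Big)^5r_{\rm SI},\tag{5.4}$$

where $d_F^{abcde}$ is the symmetrized trace of five generators. The coefficient is that of the abelian diagrams in which two fermion loops, each with one external photon, exchange five photons. The six-loop QED β function contains it only in a sum with other terms.

Each loop is now $\Gamma_6$, with one background source and one source at each of $z_1,\dots,z_5$. When these five points approach each other, the leading operator is the field strength. Hence $\Gamma_6\to G(\xi)\cdot\mathcal F(z)$, where $G$ has degree $-8$ and is read off from eq. (3.7). Define $w_{\rm SI}$ by the O(4) average

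$$\big\langle\mathcal C_1\cdots\mathcal C_5\,(G\cdot\mathcal F)^2\big\rangle=w_{\rm SI}\,\mathcal F^2,\tag{5.5}$$

where each $\mathcal C_i$ joins the two loops.

A cluster of $k$ sources, $2\le k\le4$, produces operators of dimension at least three in each loop. The integrand is then $O(|\xi|^{6-4k})$ in $4k-4$ dimensions, so it is absolutely integrable.

There is no $F\tilde F$ divergence in this class of diagrams. The two currents of eq. (4.1) lie on different loops. To produce $J^5_\mu$, one loop would have to shrink together with its external photon, which raises the dimension of the operator to five.

The factor $(-1)^n/n!$ of eq. (4.5) is replaced by $\frac12(-2)^5/5!$. We obtain

$$r_{\rm SI}=-\frac{32}{5}\,P[w_{\rm SI}],\tag{5.6}$$

which is a convergent three-loop p-integral.

For real polarization tensors $\Gamma_6$ is real, so eq. (5.5) is an average of a sum of squares. It is not identically zero. By conformal invariance, $G$ is $\Gamma_6$ with one source moved to infinity, and $\Gamma_6\ne0$ because $P_2\ne0$. Using section V.A, we conclude that

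$$r_{\rm SI}<0,\qquad r_{\rm SI}\in\mathbb Q+\mathbb Q\,\zeta(3)+\mathbb Q\,\zeta(5).\tag{5.7}$$

In particular, these diagrams contribute nothing to the $\zeta(7)$ and $\zeta(3)^2$ terms found by Li *et al.* (2026) at order $N_f^2$.

### C. The anomalous dimension of the singlet axial current

This quantity governs the top-mass logarithms in the axial part of $\Gamma(Z\to\text{hadrons})$. In QCD, with $a=C_F\alpha_s/4\pi$, its abelian part linear in $n_f$ follows from eqs. (4.2) and (1.2):

$$\begin{aligned}\gamma_s=\frac{n_f}{C_F}\Big[&-6a^2+18a^3-63a^4+9a^5+\Big(\tfrac{14469}{4}+576\zeta(3)\Big)a^6\\&+\Big(-\tfrac{207177}{4}+23040\zeta(3)-57600\zeta(5)\Big)a^7+\dots\Big].\end{aligned}\tag{5.8}$$

The coefficients $18$, $-63$ and $9$ agree with the diagrammatic results given by Chen and Czakon (2022). This checks the term $9/r$ of eq. (1.3) through three nontrivial orders. To our knowledge, the six- and seven-loop terms are new.

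## Conclusions

We have reduced the $L$-loop abelian coefficient of $R(s)$, $R_\tau$ and the quenched QED β function to p-integrals with $L-3$ loops, for every $L\ge3$. The reduction accounts for the constants observed through six loops. It also fixes the sign and the transcendental content of a color structure of $R(s)$ at $O(\alpha_s^5)$ that, as far as we know, has not been calculated separately.

The seven- and eight-loop quenched coefficients would require six- and seven-loop p-integrals in the standard method. They now require four- and five-loop integrals in coordinate space. Such integrals are already in use at four loops (Gonçalves, 2016), and most of the five-loop master integrals have been expanded (Georgoudis *et al.*, 2018). The integrands will be large, and their evaluation is left for future work.

Color structures that involve the running of the coupling, gluon self-interactions or fermion loops with four legs are not covered. A complete $O(\alpha_s^5)$ result for $R(s)$ still needs them.

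## References

Adler, S. L., and W. A. Bardeen, 1969, Phys. Rev. **182**, 1517.

Adler, S. L., C. G. Callan, D. J. Gross, and R. Jackiw, 1972, Phys. Rev. D **6**, 2982.

Baikov, P. A., and K. G. Chetyrkin, 2010, Nucl. Phys. B **837**, 186.

Baikov, P. A., K. G. Chetyrkin, and J. H. Kühn, 2008, Phys. Rev. Lett. **101**, 012002.

Baikov, P. A., K. G. Chetyrkin, and J. H. Kühn, 2010, Phys. Rev. Lett. **104**, 132004.

Baikov, P. A., K. G. Chetyrkin, J. H. Kühn, and J. Rittinger, 2012, JHEP **07**, 017.

Boels, R., L. Mason, and D. Skinner, 2007, Phys. Lett. B **648**, 90.

Braun, V. M., G. P. Korchemsky, and D. Müller, 2003, Prog. Part. Nucl. Phys. **51**, 311.

Broadhurst, D. J., 1999, arXiv:hep-th/9909185.

Broadhurst, D. J., R. Delbourgo, and D. Kreimer, 1996, Phys. Lett. B **366**, 421.

Cachazo, F., P. Svrček, and E. Witten, 2004, JHEP **09**, 006.

Chalmers, G., and W. Siegel, 1996, Phys. Rev. D **54**, 7628.

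Chen, L., and M. Czakon, 2022, arXiv:2201.01797.

Chetyrkin, K. G., and V. A. Smirnov, 1984, Phys. Lett. B **144**, 419.

Chetyrkin, K. G., and F. V. Tkachov, 1981, Nucl. Phys. B **192**, 159.

Chicherin, D., *et al.*, 2015, JHEP **06**, 198 (arXiv:1412.8718).

Collins, J. C., 1984, *Renormalization* (Cambridge University Press).

Crewther, R. J., 1972, Phys. Rev. Lett. **28**, 1421.

Dunne, G. V., H. Gies, and C. Schubert, 2002, arXiv:hep-th/0210240.

Eden, B., P. Heslop, G. P. Korchemsky, V. A. Smirnov, and E. Sokatchev, 2012, arXiv:1202.5733.

Epstein, H., and V. Glaser, 1973, Ann. Inst. Henri Poincaré A **19**, 211.

Georgoudis, A., V. Gonçalves, E. Panzer, and R. Pereira, 2018, arXiv:1802.00803.

Gonçalves, V., 2016, arXiv:1607.02195.

Gorishny, S. G., A. L. Kataev, and S. A. Larin, 1991, Phys. Lett. B **259**, 144.

Gorishny, S. G., A. L. Kataev, S. A. Larin, and L. R. Surguladze, 1991, Phys. Lett. B **256**, 81.

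Jack, I., and H. Osborn, 1990, Nucl. Phys. B **343**, 647.

Johnson, K., R. Willey, and M. Baker, 1967, Phys. Rev. **163**, 1699.

Larin, S. A., 1993, Phys. Lett. B **303**, 113.

Li, Z., M.-x. Luo, T.-Z. Yang, and H. X. Zhu, 2026, arXiv:2611.15366.

Rosner, J. L., 1967, Ann. Phys. **44**, 11.

Shifman, M. A., and A. I. Vainshtein, 1986, Nucl. Phys. B **277**, 456.

Surguladze, L. R., and M. A. Samuel, 1991, Phys. Rev. Lett. **66**, 560.

Surguladze, L. R., and M. A. Samuel, 1996, Rev. Mod. Phys. **68**, 259 (arXiv:hep-ph/9508351).

Vladimirov, A. A., 1980, Theor. Math. Phys. **43**, 417.

Zimmermann, W., 1973, Ann. Phys. **77**, 570.
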